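\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\dd}{\,d}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\title{Continuation and blow-up rates for the higher dimensional Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove a continuation criterion of Serrin type for the Calabi flow on
compact K\"ahler manifolds of complex dimension $n\ge2$. A solution can be
continued beyond a finite time whenever its scalar curvature is $L^q$ in
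time and $L^p$ in space, with $n/p+2/q<1$. This is the entire subcritical
range; the case of equality is left open. Nothing is assumed about the
Sobolev constant, the equivalence of the metrics, or derivatives of the
curvature. At a finite singular time $T$, the supremum of the absolute
scalar curvature is not $O((T-t)^{-\gamma})$ for any $\gamma<1/2$.
We also bound its $L^p$ norm from below, for each $p>n$, by a negative
power of $T-t$ at every time near $T$.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 53E30; Secondary 53E40, 32Q15, 32W20, 35B44.
\smallskip

\noindent\textit{Keywords.} K\"ahler manifolds, Calabi flow,
scalar curvature, continuation, blow-up rate.

\section{Introduction}

This paper concerns finite-time singularities of the Calabi flow. It adapts
to that flow a continuation method which Chen, Ma and Sheng~\cite{CMS}
developed for conformal Hermitian metrics.

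Let $(M^n,\omega)$ be a compact connected K\"ahler manifold with $n\ge2$,
and let $d\mu$ be the probability measure proportional to $\omega^n$.
For a K\"ahler form $\omega_\varphi=\omega+\ddb\varphi$ with coefficients
$g_{i\bar j}$, put
$$
F=\log\frac{\omega_\varphi^n}{\omega^n},\qquad d\mu_\varphi=e^Fd\mu,\qquad
R=-g^{i\bar j}\partial_i\partial_{\bar j}\log\det(g_{k\bar l}).
$$
We write $\|\cdot\|_p$ for the norm of $L^p(d\mu_\varphi)$, and
$\underline R$ for the mean of $R$. The flow introduced by
Calabi~\cite{Cal82} is
\begin{equation}\label{eq:flow}
\varphi_t=R-\underline R,\qquad \varphi(0)=0.
\end{equation}
The initial metric $\omega$ is arbitrary.

Chen and He proved short-time existence, and continuation as long as the
Ricci curvature is bounded~\cite{CH08}. Chen and Cheng weakened this to a
bound for $R$~\cite{CC21}, and Li, Zhang and Zheng to a bound for
$\sup_t\|R(t)\|_p$ with $p>n$~\cite{LZZ}. Some hypothesis is needed:
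the preprint~\cite{OAI26} constructs a finite-time singularity on
$\mathbb{CP}^{10}$, against Chen's long-time existence conjecture.
Li and Zhang~\cite{LZ25} took up the problem of continuing the flow from
space-time integrals of the scalar curvature, by analogy with the integral
criteria for the Ricci and mean curvature flows. Their hypotheses involve
$\Delta R$ as well as $R$.

The main theorem solves this problem with $R$ alone, for all subcritical
exponents.

\begin{theorem}\label{thm:serrin}
Let $\varphi$ be a smooth solution of \eqref{eq:flow} on $[0,T)$, with
$T<\infty$. Suppose that, for some $p\in(n,\infty]$ and $q\in(2,\infty)$,
\begin{equation}\label{eq:serrin}
\int_0^T\|R(t)\|_p^q\dd t<\infty,\qquad \frac np+\frac2q<1.
\end{equation}
Then $\varphi$ extends to a smooth solution on a longer time interval.
In particular, this holds if $\int_0^T\int_M|R|^s\dd\mu_\varphi\dd t$ is
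finite for one $s>n+2$.
\end{theorem}

The flow is invariant under multiplying lengths by $\lambda$ and time by
$\lambda^4$. With the unnormalized volume form, the integral in
\eqref{eq:serrin} is invariant exactly when $n/p+2/q=1$. Thus
\eqref{eq:serrin} corresponds to Serrin's original condition for the
Navier--Stokes equations~\cite{Ser62}.

Theorem~\ref{thm:serrin} follows from a lower bound for the rate of blow-up.

\begin{theorem}\label{thm:rate}
Suppose that the maximal existence time $T$ of \eqref{eq:flow} is finite,
and let $p\in(n,\infty]$. Then
$$
\limsup_{t\uparrow T}\,(T-t)^{-\kappa}\int_t^T\|R(s)\|_p\dd s=\infty
\qquad\text{for every }\kappa>\frac12+\frac n{2p}.
$$
Consequently $\limsup_{t\uparrow T}(T-t)^\gamma\|R(t)\|_p=\infty$ for every
$\gamma<\frac12(1-\frac np)$.
\end{theorem}

The exponent $\frac12(1-\frac np)$ is the one that scaling predicts for a
self-similar singularity at a point. With a smaller exponent, a lower
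bound holds at all late times.

\begin{theorem}\label{thm:every}
For each $p\in(n,\infty]$ there is $\theta=\theta(n,p)>0$ such that every
solution of \eqref{eq:flow} with finite maximal time $T$ satisfies
$$
\liminf_{t\uparrow T}\,(T-t)^\theta\|R(t)\|_p>0.
$$
\end{theorem}

For the conformal Chern--Calabi flow, Chen, Ma and Sheng reach the
invariant pair $(p,q)=(\infty,2)$ \cite[Theorem~1.1]{CMS}, and they
construct Type~I singularities in~\cite{CMS2}. We do not prove
Theorem~\ref{thm:serrin} on the line $n/p+2/q=1$. For $n<p<\infty$ that
case follows from \eqref{eq:life} below if the metrics also remain
uniformly equivalent. Other continuation criteria for \eqref{eq:flow} are
due to Li, Wang and Zheng, who assume a bound for the complex Hessian of
$R$~\cite{LWZ18} or, on surfaces, for the Sobolev constant~\cite{LWZ26}.

The plan of the proof is taken from~\cite{CMS}. There, elliptic estimates
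are used at times when the curvature is small. A derivative bound and high
moments of the conformal factor together prevent degeneration. The flow is
then restarted with a lifetime determined by a continuity scale.

Two steps of that argument are unavailable for K\"ahler potentials. The
derivative bound in~\cite{CMS} rests on a Liouville theorem, whereas
$\mathbb C^2$ carries complete nonflat K\"ahler metrics with the Euclidean
volume form~\cite{LeB91}. We prove instead a bound that is polynomial in
the distortion between $\omega_\varphi$ and $\omega$. Also, the time
derivative of a moment of the distortion involves more of the curvature
than $R$. We therefore compare the moments at two times directly
(Proposition~\ref{prop:two}): they grow by at most a fixed factor if the
potentials are uniformly close, on a scale set by $R$ at the later time.
This comparison is the main new step. It uses the weights in the a priori
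estimates of Chen and Cheng~\cite{CC21}, and Chen's approximate
geodesics~\cite{Chen00}.

Section~\ref{sec:elliptic} collects identities and elliptic estimates.
Section~\ref{sec:local} states the lifetime estimate, which is proved in
Appendix~\ref{app:local}. Theorems~\ref{thm:serrin} and~\ref{thm:rate} are
proved in Section~\ref{sec:continuation}, and Theorem~\ref{thm:every} in
Section~\ref{sec:every}.

\section{Integral identities and elliptic estimates}\label{sec:elliptic}

Fix a smooth solution of \eqref{eq:flow} on $[0,T)$, with $T<\infty$.
Positive constants $C,c$ may depend on $(M,\omega)$, on $T$ and on fixed
exponents, but never on $t$. Unmarked derivatives, traces, norms and
curvatures refer to $\omega_\varphi$, and unmarked integrals are over $M$
against $d\mu_\varphi$. Our conventions are
$$
\Delta f=g^{i\bar j}f_{i\bar j},\qquad
\nabla f\cdot\nabla h=\operatorname{Re}g^{i\bar j}f_ih_{\bar j},\qquad
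u=\tr_{\omega_\varphi}\omega,\qquad v=\tr_\omega\omega_\varphi.
$$
Then $\Ric=\Ric(\omega)-\ddb F$ and $\Delta\varphi=n-u$.

\subsection{Bochner identities and the volume density}

For a closed real $(1,1)$-form $\beta$, Stokes' theorem applied to
$\beta\wedge\ddb f\wedge\omega_\varphi^{n-2}$ gives
\begin{equation}\label{eq:closed}
\int(\tr\beta)\Delta f=\int\langle\beta,\ddb f\rangle.
\end{equation}
For a constant $k$, Bochner's formula gives
\begin{equation}\label{eq:bochner}
\begin{split}
e^{-kf}\Delta(e^{kf}|\nabla f|^2)
={}&|f_{ij}+kf_if_j|^2+|f_{i\bar j}|^2
+(\Ric+2k\ddb f)(\nabla f,\nabla f)\\
&+k\Delta f\,|\nabla f|^2+2\nabla\Delta f\cdot\nabla f.
\end{split}
\end{equation}
Here $\beta(\nabla f,\nabla f)=\beta_{i\bar j}f_{\bar i}f_j$ in a unitary
frame. The Aubin--Yau inequality~\cite{Yau78}, together with $uv\ge1$,
provides $B=B(\omega)\ge0$ such that
\begin{equation}\label{eq:yau}
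\Delta\log v\ge v^{-1}\Delta_\omega F-Bu.
\end{equation}
Fix $\lambda$ with $\pm\Ric(\omega)\le(\lambda-B-1)\omega$. Then
\begin{equation}\label{eq:F}
\Delta(F-\lambda\varphi)\ge-R-n\lambda,\qquad
\Delta(F+\lambda\varphi)\le-R+n\lambda-(B+1)u.
\end{equation}

We use the following theorem of Darvas~\cite[Theorem~3]{Dar15}. Let
$1\le p<\infty$, and let two K\"ahler potentials be joined by a smooth path
$\varphi_\tau$. Then the $L^p$ norm of their difference, for either of
their two volume forms, is at most $C\int\|\dot\varphi_\tau\|_p\dd\tau$.
Since $|\underline R|\le\|R\|_p$, along the flow this reads
\begin{equation}\label{eq:darvas}
\|\varphi(t)-\varphi(s)\|_{L^p(d\mu_{\varphi(s)})}
+\|\varphi(t)-\varphi(s)\|_{L^p(d\mu_{\varphi(t)})}
\le C\int_s^t\|R(\tau)\|_p\dd\tau\qquad(s<t).
\end{equation}

\begin{lemma}\label{lem:density}
There is $a=a(n)>0$ such that $\int e^{aF}+\|\varphi\|_\infty\le C$ on $[0,T)$.
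\end{lemma}

\begin{proof}
Let $0<a<1/2$. Choose $A$ so large that $\chi=A\omega+a\Ric(\omega)$ is a
K\"ahler form with bisectional curvature at most $1/2$. Put
$h=aF-A\varphi$, $w=e^h$ and $y=\tr\chi$. Then
$$
\ddb h=\chi-a\Ric-A\omega_\varphi,\qquad \Delta h=y-aR-nA.
$$
Since $F_t=\Delta R$,
\begin{equation}\label{eq:wderivative}
\frac d{dt}\int w=(1+a)Q-A\int w(R-\underline R),\qquad Q=\int R\Delta w.
\end{equation}

Integrate \eqref{eq:bochner} against $w$, with $f=h$ and $k=1$. By
\eqref{eq:closed},
$$
\int w\nabla\Delta h\cdot\nabla h=-\int\Delta h\,\Delta w
=-\int w\bigl(|h_{i\bar j}|^2+(\ddb h)(\nabla h,\nabla h)\bigr).
$$
Hence
$\int w\Ric(\nabla h,\nabla h)\le\int w(|h_{i\bar j}|^2-\Delta h|\nabla h|^2)$.
Using \eqref{eq:closed} with $\beta=\Ric$, we find
$$
Q\le\int w\bigl(\langle\Ric,\ddb h\rangle+|h_{i\bar j}|^2
+(aR+nA-y)|\nabla h|^2\bigr).
$$
In the term containing $aR+nA$, substitute $w|\nabla h|^2=\Delta w-w\Delta h$.
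This produces $aQ-\int w(aR+nA)\Delta h$. Now expand, using $|\chi|\le y$
and $R^2\le n|\Ric|^2$. With $C_n$ depending only on $n$, we obtain
\begin{equation}\label{eq:Q}
\begin{split}
(1-a)Q\le{}&\int w\bigl(\langle\Ric,\chi\rangle-y|\nabla h|^2\bigr)
+C\int w(1+|\Ric|+y)\\
&+\int w\bigl(-(a-C_na^2)|\Ric|^2+y^2+C_na|\Ric|y\bigr).
\end{split}
\end{equation}

The Chern--Lu inequality is $y\Delta\log y\ge\langle\Ric,\chi\rangle-y^2/2$.
Multiply it by $w$ and integrate by parts. With $\xi=\nabla\log(wy)$,
the first integral in \eqref{eq:Q} is at most
\begin{align*}
\frac12\int wy^2-\int wy\bigl(|\xi|^2-\xi\cdot\nabla h+|\nabla h|^2\bigr)
&\le\frac12\int wy^2+3\int wy\,\xi\cdot\nabla h\\
&=\frac12\int wy^2-3\int wy(y-aR-nA).
\end{align*}
The total coefficient of $y^2$ in \eqref{eq:Q} becomes $-3/2$. For $a$ small
depending only on $n$, Young's inequality gives
$$
(1-a)Q\le\int w\Bigl(-\frac a2|\Ric|^2-y^2+C(1+|\Ric|+y)\Bigr).
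$$
The negative terms absorb the linear ones here and in
\eqref{eq:wderivative}. Thus $\frac d{dt}\int w\le C\int w$, and $\int w\le C$.

The Calabi energy $\|R\|_2^2$ is nonincreasing, so \eqref{eq:darvas} bounds
$\varphi$ in $L^2(d\mu)$. As $\Delta_\omega\varphi>-n$, this gives
$\varphi\le C$. Therefore $\int e^{(1+a)F}d\mu=\int e^{aF}\le C\int w\le C$.
By Ko\l odziej's theorem~\cite{Kol98}, the oscillation of a K\"ahler
potential is bounded in terms of any $L^{1+\varepsilon}(d\mu)$ norm of its
volume density. This bounds $\|\varphi\|_\infty$.
\end{proof}

\subsection{Elliptic estimates for the evolving metric}

From now on, fix $n<\nu<p<\infty$ and put
$$
N(t)=1+\|R(t)\|_p,\qquad \Lambda(t)=N(t)^{p/(p-\nu)}.
$$
Uniform Sobolev inequalities under a bound for the volume density are due
to Guo, Phong, Song and Sturm~\cite{GPSS} and to Guedj and T\^o~\cite{GT25}.
We derive the form we need by their method of auxiliary Monge--Amp\`ere
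equations.

\begin{lemma}\label{lem:sobolev}
At every time in $[0,T)$, for every $f$ and every $\eta>0$,
\begin{align}
\|(1-\Delta)^{-1}f\|_\infty&\le C\|f\|_\nu,\label{eq:resolvent}\\
\|f\|_{2\nu/(\nu-1)}^2&\le C\int(|\nabla f|^2+f^2),\label{eq:sobolev}\\
\int|R|f^2&\le\eta\int|\nabla f|^2+C_\eta\Lambda\int f^2.\label{eq:form}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ be smooth with $\|f\|_\nu\le1$, and put $\tilde f=(1+f^2)^{1/2}$.
Then $1\le\|\tilde f\|_n\le2$. By Yau's theorem~\cite{Yau78} there is a
K\"ahler potential $\xi$ with
$$
\omega_\xi^n=\bigl(\tilde f/\|\tilde f\|_n\bigr)^n\omega_\varphi^n,
\qquad\sup\xi=0.
$$
Choose $\varepsilon>0$ with $n(1+\varepsilon)/\nu+\varepsilon/a\le1$.
H\"older's inequality and Lemma~\ref{lem:density} give
$$
\int(\tilde f^ne^F)^{1+\varepsilon}\dd\mu
=\int\tilde f^{n(1+\varepsilon)}e^{\varepsilon F}\le C,
$$
so $|\xi|\le C$ by Ko\l odziej's theorem. The arithmetic--geometric mean
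inequality gives $\tr\omega_\xi\ge n\tilde f/2\ge|f|$. Hence the function
$\zeta=\varphi-\xi+\|\varphi-\xi\|_\infty+n$ satisfies $n\le\zeta\le C$ and
$(1-\Delta)\zeta=\zeta+\tr\omega_\xi-n\ge|f|$. The maximum principle proves
\eqref{eq:resolvent}, which extends to all of $L^\nu$ by density.

By duality, $(1-\Delta)^{-1}$ is also bounded from $L^1$ to
$L^{\nu/(\nu-1)}$. By the Riesz--Thorin theorem it is bounded from $L^{r'}$
to $L^r$, where $r=2\nu/(\nu-1)$ and $r'$ is the conjugate exponent. Now
\eqref{eq:sobolev} follows from
$$
\Bigl(\int fh\Bigr)^2\le\int f(1-\Delta)f\,\int h(1-\Delta)^{-1}h.
$$
Finally, $\int|R|f^2\le N\|f\|_2^{2-2\nu/p}\|f\|_r^{2\nu/p}$. Young's
inequality and \eqref{eq:sobolev} give \eqref{eq:form}.
\end{proof}

\subsection{Curvature bounds for the potential}

\begin{lemma}\label{lem:time}
For $0\le s<t<T$,
$$
\|\varphi(t)-\varphi(s)\|_\infty
\le C\Bigl(\int_s^t\|R(\tau)\|_p\dd\tau\Bigr)^{p/(p+\nu)}.
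$$
\end{lemma}

\begin{proof}
Denote the time integral by $\ell$; we may assume $\ell>0$. Work with the
metric at time $t$, and put $\psi=\varphi(s)-\varphi(t)$. Then
$\Delta\psi\ge-n$ and $|\psi|\le C$. For $k>0$, Kato's inequality gives
$(1-\Delta)(\psi-k)_+\le C\mathbf1_{\{\psi>k\}}$ weakly. By the maximum
principle, \eqref{eq:resolvent} and \eqref{eq:darvas},
$$
\sup\psi\le k+C\mu_\varphi(\{\psi>k\})^{1/\nu}\le k+C(\ell/k)^{p/\nu}.
$$
Take $k=\ell^{p/(p+\nu)}$. The same argument at time $s$ bounds $-\psi$.
\end{proof}

\section{A uniform lifetime}\label{sec:local}

The restart uses the following counterpart of \cite[Proposition~3.1]{CMS}.
Its constants are dimensional and involve no background metric.
Matrices are measured in the operator norm, and $B_r$ is the ball of radius
$r$ about the origin of $\mathbb C^n$.

\begin{proposition}\label{prop:local}
There are $\delta,c_0>0$, depending only on $n$, with the following property.
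Let $t_0\in[0,T)$ and $r>0$. Suppose that each $x\in M$ has a holomorphic
chart $\Phi_x:B_2\to M$ with $\Phi_x(0)=x$ and
$$
|r^{-2}\Phi_x^*g(t_0)-I|\le\delta\quad\text{on }B_2.
$$
If $T-t_0\le c_0r^4$, then the solution extends smoothly past $T$.
\end{proposition}

The proof, in Appendix~\ref{app:local}, is related to the theory for rough
initial data of Koch and Lamm~\cite{KL12} and of He and Zeng~\cite{HZ21}.

\section{A space-time criterion for continuation}\label{sec:continuation}

We measure the distortion of the metric by
$$
K(t)=\max_M(u+v),\qquad\text{so that}\qquad
K^{-1}\omega\le\omega_\varphi\le K\omega.
$$

\subsection{Derivative bounds polynomial in the distortion}

Let $\Gamma$ be the difference of the Levi-Civita connections of
$\omega_\varphi$ and $\omega$, and let $S=|\Gamma|^2$.

\begin{proposition}\label{prop:third}
There are $b=b(n,p)$ and $C=C(M,\omega,p)$ such that $\|S\|_p\le CK^bN$.
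\end{proposition}

\begin{proof}
In this proof $P$ stands for a quantity of the form $CK^b$, which may grow
from line to line. Put
$$
\Theta=|\ddb F|,\qquad G=e^{F/2}|\nabla F|^2,\qquad \rho=1+|R|.
$$
We have $e^{|F|}\le K^n$ and $|\Delta F|\le P\rho$. We claim that
\begin{align}
\Delta S&\ge\dv V_1-C\Theta^2-C\Theta S-P(1+S),
&|V_1|&\le C\Theta\sqrt S,\label{eq:d1}\\
\Delta G&\ge\dv V_2+P^{-1}\Theta^2-P\rho^2-P\rho G,
&|V_2|&\le P\rho\sqrt G,\label{eq:d2}\\
\Delta v&\ge P^{-1}S-P\Theta-P,&|\nabla v|&\le P\sqrt S,\label{eq:d3}\\
\Delta e^{F/2}&\ge\tfrac14G-P\rho,&|\nabla e^{F/2}|&\le P\sqrt G,\label{eq:d4}
\end{align}
for suitable vector fields $V_1,V_2$.

For \eqref{eq:d1} we use Calabi's identity in the form of~\cite{PSS07}.
The tensor $\bar\nabla\Gamma$ is the difference of the two curvature
tensors. The Bianchi identity therefore gives, in a unitary frame,
$$
\nabla_l\nabla_{\bar l}\Gamma_{ij}^k=\nabla_iF_{j\bar k}+O\bigl(P(1+\sqrt S)\bigr).
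$$
The error consists of covariant derivatives of background curvature.
Commuting $\nabla_l$ and $\nabla_{\bar l}$ produces only Ricci terms, and
$|\Ric|\le\Theta+P$. Hence
$$
\Delta S\ge|\bar\nabla\Gamma|^2
+2\operatorname{Re}\bigl(\nabla_iF_{j\bar k}\,\overline{\Gamma_{ij}^k}\bigr)
-C\Theta S-P(1+S).
$$
The second term equals
$2\operatorname{Re}\nabla_i(F_{j\bar k}\overline{\Gamma^k_{ij}})$ up to an
error of at most $C\Theta|\bar\nabla\Gamma|$. This proves \eqref{eq:d1}.

For \eqref{eq:d2}, take $f=F$ and $k=1/2$ in \eqref{eq:bochner}. As Chen
and Cheng observed~\cite{CC21}, this choice leaves only the background
curvature, because $\Ric+\ddb F=\Ric(\omega)$. The last term of
\eqref{eq:bochner} is handled by
$$
2e^{F/2}\nabla\Delta F\cdot\nabla F
=\dv(2e^{F/2}\Delta F\,\nabla F)-2e^{F/2}(\Delta F)^2-G\Delta F.
$$
Inequality \eqref{eq:d3} is the second-order computation of~\cite{Yau78}:
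$\Delta v$ is the sum of $-\tr_\omega\Ric$, a background curvature term,
and a quadratic form in $\Gamma$ bounded below by $K^{-1}S$.
Inequality \eqref{eq:d4} is the chain rule.

Let $Z=1+S+LG$, where $L\ge1$ will be chosen. Until then, $P$ does not
depend on $L$. If $L$ exceeds a suitable $P$, then \eqref{eq:d1},
\eqref{eq:d2} and Young's inequality give
\begin{equation}\label{eq:Z}
\Delta Z\ge\dv V+\frac LP\Theta^2-\frac PLS^2-LP\rho(\rho+Z),\qquad
|V|^2\le(C\Theta^2+LP\rho^2)Z.
\end{equation}
Define
\begin{align*}
D&=\int Z^{p-3}|\nabla Z|^2+L\int Z^{p-2}\Theta^2,
&E&=\int Z^{p-2}\rho(\rho+Z),\\
X&=\int Z^{p-1}S,&Y&=L\int Z^{p-1}G.
\end{align*}
Multiply \eqref{eq:Z} by $Z^{p-2}$ and integrate, recalling that $p>2$.
The divergence term is at most
$\frac{p-2}2\int Z^{p-3}(|\nabla Z|^2+|V|^2)$ in absolute value. Its
$\Theta^2$ part is absorbed when $L$ exceeds a suitable $P$. Thus
\begin{equation}\label{eq:D}
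D\le\frac PLX+LPE.
\end{equation}

Next multiply \eqref{eq:d4} by $LZ^{p-1}$ and integrate by parts. This gives
$Y\le P\sqrt{LDY}+LPE$, so $Y\le LP(D+E)$. Therefore
\begin{equation}\label{eq:Zp}
\int Z^p=\int Z^{p-1}+X+Y\le X+LP(D+E).
\end{equation}
In the same way, \eqref{eq:d3} multiplied by $Z^{p-1}$ gives
$$
X\le P\sqrt{DX}+P\Bigl(\frac DL\int Z^p\Bigr)^{1/2}+PE.
$$
Inserting \eqref{eq:Zp}, we obtain $X\le P(D+E)$, with $P$ still independent
of $L$. We can now fix $L$, of the form $CK^b$, so large that
\eqref{eq:D} yields $D\le PE$. Then $\int Z^p\le PE$ by \eqref{eq:Zp}, and
H\"older's inequality gives $\|Z\|_p\le P\|\rho\|_p\le PN$.
\end{proof}

\begin{corollary}\label{cor:scale}
There is $b=b(n,p)$ such that, for every $l>0$ and every time,
\begin{equation}\label{eq:sup}
K^{l-b}\le C_lN^b\int(u+v)^l\dd\mu.
\end{equation}
If $T$ is the maximal existence time, then also
\begin{equation}\label{eq:life}
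T-t\ge cK(t)^{-b}N(t)^{-2p/(p-n)}\qquad(0\le t<T).
\end{equation}
\end{corollary}

\begin{proof}
Use a finite holomorphic atlas in which every point is the center of a
coordinate ball of a fixed radius. Proposition~\ref{prop:third} bounds the
first derivatives of $g_{i\bar j}$ in $L^{2p}$. By Morrey's inequality,
$$
[g_{i\bar j}]_{C^\alpha}\le CK^{b_1}N^{1/2},\qquad \alpha=1-n/p,
$$
for some $b_1=b_1(n,p)$. The matrix $g(x)$ is at least $cK^{-1}I$. Let
$\delta\le1/2$ be as in Proposition~\ref{prop:local}, and put
$r_0=c(K^{b_1+1}N^{1/2})^{-1/\alpha}$ with $c$ small. Then
$$
(1-\delta)g(x)\le g(y)\le(1+\delta)g(x)\qquad\text{for }|y-x|\le r_0.
$$
If $x$ maximizes $u+v$, it follows that $u+v\ge cK$ on this ball. Hence
$K^lr_0^{2n}\le C_l\int(u+v)^ld\mu$, which gives \eqref{eq:sup}.

At any $x$, let $A_x$ be a complex linear map that pulls $g(x)$ back to the
identity. Then $|A_x|\le C\sqrt K$. The charts $z\mapsto x+rA_xz$, with
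$r=cr_0/\sqrt K$, satisfy the hypothesis of Proposition~\ref{prop:local}.
If $T$ is maximal, we conclude that $T-t>c_0r^4$. This gives \eqref{eq:life}.
\end{proof}

\subsection{Moments at two times}

With $\lambda$ as in \eqref{eq:F}, define
$$
I_m=\int e^{m(F-\lambda\varphi)}\quad(m>0),\qquad
J_m=\int\bigl(ve^{-m(F+\lambda\varphi)}\bigr)^m\quad(m\ge2).
$$
The first lemma says that both integrands vary, on average, only over
distances of order at least $\Lambda^{-1/2}$.

\begin{lemma}\label{lem:slow}
If $\Psi$ is the integrand of $I_m$, then
\begin{equation}\label{eq:slowI}
\int|\nabla\sqrt\Psi|^2+\int|\Delta\Psi|\le C_m\Lambda I_m.
\end{equation}
If $\Psi$ is the integrand of $J_m$, then
\begin{equation}\label{eq:slowJ}
\int|\nabla\sqrt\Psi|^2+\int u\Psi\le C_m\Lambda J_m.
\end{equation}
\end{lemma}

\begin{proof}
In the first case, \eqref{eq:F} gives
$\Delta\Psi\ge4|\nabla\sqrt\Psi|^2-m(|R|+n\lambda)\Psi$. Integrate and apply
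\eqref{eq:form} to $\sqrt\Psi$. This bounds $\int|\nabla\sqrt\Psi|^2$, and
then $\int|R|\Psi$, by $C_m\Lambda I_m$. Since
$\int|\Delta\Psi|=2\int(\Delta\Psi)_-$, we obtain \eqref{eq:slowI}.

In the second case we follow the integration by parts of~\cite{CC21}.
Write $\Psi=W^m$. By \eqref{eq:yau} and \eqref{eq:F},
$$
\Delta\log W\ge v^{-1}\Delta_\omega F+u-m|R|-mn\lambda.
$$
Put $H=F+\frac{m\lambda}{m-1}\varphi$. Then
$\Delta_\omega F\ge\Delta_\omega H-2\lambda v$ and
$v^{-1}\Psi\dd\mu_\varphi=W^{m-1}e^{-(m-1)H}d\mu$. Integration by parts
for the background metric gives
\begin{align*}
\int\frac\Psi v\Delta_\omega H
&=(m-1)\int\frac\Psi v
\bigl(|\nabla H|_\omega^2-\nabla H\cdot_\omega\nabla\log W\bigr)\\
&\ge-\frac{m-1}4\int\Psi|\nabla\log W|^2,
\end{align*}
because $|\nabla f|_\omega^2\le v|\nabla f|^2$. On the other hand,
$\int\Psi\Delta\log W=-m\int\Psi|\nabla\log W|^2$, and
$\Psi|\nabla\log W|^2=4m^{-2}|\nabla\sqrt\Psi|^2$. Altogether,
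$$
\frac3m\int|\nabla\sqrt\Psi|^2+\int u\Psi\le m\int|R|\Psi+C_m\int\Psi.
$$
Now \eqref{eq:form} gives \eqref{eq:slowJ}.
\end{proof}

The next lemma expresses the convexity of $I_m$ along geodesics in the
space of K\"ahler potentials. The corresponding property of the K-energy
is treated in~\cite{Chen00,BB17,CLP16}.

\begin{lemma}\label{lem:convex}
Let $\varphi,\varphi'$ be smooth K\"ahler potentials, let $m>0$, and let
$\Psi$ be the integrand of $I_m(\varphi)$. Then
$$
I_m(\varphi')\ge I_m(\varphi)
-\|\varphi'-\varphi\|_\infty\int\bigl|(m+1)\Delta\Psi-m\lambda\Psi\bigr|.
$$
\end{lemma}

\begin{proof}
For each $\varepsilon\in(0,1)$, Chen's theorem~\cite{Chen00} provides a
smooth path of K\"ahler potentials $\Phi(\sigma)$, $0\le\sigma\le1$, from
$\varphi$ to $\varphi'$, with
$$
\bigl(\ddot\Phi-|\nabla\dot\Phi|_{\omega_\Phi}^2\bigr)\omega_\Phi^n
=\varepsilon\omega^n.
$$
Write $\sigma=\zeta+\bar\zeta$, with $\zeta$ in a strip of $\mathbb C$.
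On the product of $M$ with this strip, $\Omega=\omega+\ddb\Phi$ is a
K\"ahler form, and
\begin{equation}\label{eq:total}
\Omega^{n+1}=(n+1)\varepsilon\,\omega^n\wedge\sqrt{-1}\,d\zeta\wedge d\bar\zeta.
\end{equation}

Put $d=\|\varphi'-\varphi\|_\infty$ and $k=\max e^{-F}$, where $F$ belongs to
$\varphi$. The function $\varphi-d\sigma-k\varepsilon\sigma(1-\sigma)$ is a
strict subsolution of \eqref{eq:total} and lies below $\Phi$ at both ends.
It therefore lies below $\Phi$ everywhere. Also $\Phi$ is convex in
$\sigma$. Thus $\Phi$ is bounded uniformly in $\varepsilon$, and
\begin{equation}\label{eq:velocity}
|\dot\Phi(0)|\le d+k\varepsilon.
\end{equation}

Let $F_\Phi=\log(\omega_\Phi^n/\omega^n)$. By \eqref{eq:total},
$\Ric(\Omega)$ is the pullback of $\Ric(\omega)$, and
$|d\zeta|_\Omega^2=e^{F_\Phi}/\varepsilon$. Bochner's inequality for the
holomorphic form $d\zeta$ gives
$\Delta_\Omega F_\Phi\ge-\lambda\tr_\Omega\omega$. Since
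$\Delta_\Omega\Phi=n+1-\tr_\Omega\omega$, the function
$U=e^{m(F_\Phi-\lambda\Phi)}$ satisfies
$\Delta_\Omega U\ge-m\lambda(n+1)U$.

The function $I_m(\Phi(\sigma))$ is the normalized fiber integral of
$U\Omega^n$, and fiber integration commutes with $\partial\bar\partial$.
Hence $y(\sigma)=1+I_m(\Phi(\sigma))$ satisfies
$$
y''=\varepsilon\int_M\Delta_\Omega U\dd\mu
\ge-C\varepsilon\int_MU\dd\mu\ge-C\varepsilon y.
$$
The last step uses $e^{mF_\Phi}\le1+e^{(m+1)F_\Phi}$. Here $C$ may depend on
$\varphi,\varphi'$ and $m$, but not on $\varepsilon$. If
$\eta=\sqrt{C\varepsilon}<\pi$, variation of constants gives
$$
y(1)\ge y(0)\cos\eta+y'(0)\frac{\sin\eta}\eta.
$$
Finally, $y'(0)=\int\dot\Phi(0)\bigl((m+1)\Delta\Psi-m\lambda\Psi\bigr)$.
Apply \eqref{eq:velocity} and let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:two}
For each $m\ge2$ there are $\varepsilon_m,C_m>0$ such that, for
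$s,t\in[0,T)$,
$$
\Lambda(t)\|\varphi(t)-\varphi(s)\|_\infty\le\varepsilon_m
\quad\Longrightarrow\quad
I_m(t)\le2I_m(s),\quad J_m(t)\le C_mJ_m(s).
$$
\end{proposition}

\begin{proof}
Unprimed objects belong to time $t$ and primed ones to time $s$. Put
$\psi=\varphi'-\varphi$. By Lemma~\ref{lem:convex} and \eqref{eq:slowI},
$I_m'\ge(1-C_m\Lambda\|\psi\|_\infty)I_m$. This proves the first inequality
if $\varepsilon_m$ is small. We also require $\varepsilon_m\le1$.

Now let $\Psi$ be the integrand of $J_m$, and put
$y=\tr\omega_{\varphi'}=n+\Delta\psi$. Integration by parts gives
\begin{align*}
\int\Psi e^{\Lambda\psi}\bigl(\Lambda(y-n)+\Lambda^2|\nabla\psi|^2\bigr)
&=\int\Psi\Delta e^{\Lambda\psi}
=-2\Lambda\int e^{\Lambda\psi}\sqrt\Psi\,\nabla\sqrt\Psi\cdot\nabla\psi\\
&\le\int e^{\Lambda\psi}\bigl(\Lambda^2\Psi|\nabla\psi|^2+|\nabla\sqrt\Psi|^2\bigr).
\end{align*}
The terms in $|\nabla\psi|^2$ cancel. Since $|\Lambda\psi|\le1$,
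\eqref{eq:slowJ} yields $\int y\Psi\le C_mJ_m$. Thus the set
$\mathcal G=\{y\le2C_m\}$ carries at least half of $J_m$.

The eigenvalues of $\omega_{\varphi'}$ with respect to $\omega_\varphi$ have
sum $y$ and product $D=e^{F'-F}$. On $\mathcal G$ we therefore have $D\le C$,
and the least eigenvalue is at least $cD$. In particular $v'\ge cDv$ there.
As $m+1-m^2<0$, on $\mathcal G$ we obtain
$$
\frac{\Psi'\dd\mu_{\varphi'}}{\Psi\dd\mu_\varphi}
=\Bigl(\frac{v'}v\Bigr)^mD^{1-m^2}e^{-m^2\lambda\psi}
\ge cD^{m+1-m^2}\ge c_m.
$$
Integration over $\mathcal G$ gives $J_m'\ge c_mJ_m/2$.
\end{proof}

\subsection{Bounding the distortion and restarting}

\begin{lemma}\label{lem:distortion}
With $b$ as in Corollary~\ref{cor:scale}, for every $m\ge2$,
\begin{equation}\label{eq:K}
K^{m/(2n)-b}\le C_mN^b(1+I_{m^2}+J_m).
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=1+e^{(m^2+1)F}+v^me^{(1-m^2)F}$. Since $\varphi$ is bounded,
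$\int Z\dd\mu\le C_m(1+I_{m^2}+J_m)$. We have $e^{(m^2-1)F}\le Z$, and hence
$v^m\le Z^2$. From $v\ge e^{F/n}$ and $m^2-1-m/n\ge m$ we get
$e^{-mF}\le Z$. Finally, $u\le v^{n-1}e^{-F}$. Therefore
$u+v\le2Z^{2n/m}$, and \eqref{eq:sup} with $l=m/(2n)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Suppose that $T$ is maximal and that, for $t$ near $T$,
\begin{equation}\label{eq:assume}
\int_t^T\|R(s)\|_p\dd s\le C(T-t)^\kappa,\qquad\kappa>\frac12+\frac n{2p}.
\end{equation}
In this proof constants may also depend on the one in \eqref{eq:assume}.
The measures $d\mu_\varphi$ have mass one, so we may decrease $p$ and
$\kappa$ and assume $p<\infty$ and $\kappa<1$. Choose $\nu\in(n,p)$ with
$\kappa>\frac12+\frac\nu{2p}$. Then
$$
\beta:=\frac{\kappa p}{p+\nu}>\frac12,\qquad
\frac{(1-\kappa)p}{p-n}<\frac{(1-\kappa)p}{p-\nu}<\frac12.
$$

Let $\tau_j=2^{-j^2}$. For large $j$, \eqref{eq:assume} provides a time
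$t_j\in[T-\tau_j,T-\tau_j/2]$ with
$$
N(t_j)\le C\tau_j^{\kappa-1},\qquad\text{and hence}\qquad
\Lambda(t_j)\le C\tau_j^{-1/2}.
$$
By Lemma~\ref{lem:time},
$$
\Lambda(t_{j+1})\|\varphi(t_{j+1})-\varphi(t_j)\|_\infty
\le C\,2^{(j+1)^2/2-\beta j^2}\longrightarrow0.
$$
For each fixed $m$, Proposition~\ref{prop:two} thus applies to all but
finitely many consecutive pairs. It follows that
$$
\log\bigl(1+I_{m^2}(t_j)+J_m(t_j)\bigr)=O(j)=o(|\log\tau_j|).
$$
For $m>2nb$, \eqref{eq:K} now gives
$$
\limsup_{j\to\infty}\frac{\log K(t_j)}{|\log\tau_j|}\le\frac b{m/(2n)-b}.
$$
The times $t_j$ do not depend on $m$. Letting $m\to\infty$, we conclude that
$K(t_j)=\tau_j^{-o(1)}$. Then \eqref{eq:life} at $t_j$ becomes
$$
\tau_j\ge c\,\tau_j^{\,2p(1-\kappa)/(p-n)+o(1)}.
$$
The exponent on the right tends to a number smaller than one, so this fails
for large $j$. The first assertion is proved. A bound
$\|R(t)\|_p\le C(T-t)^{-\gamma}$ with $\gamma<\frac12(1-\frac np)$ gives
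\eqref{eq:assume} with $\kappa=1-\gamma$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serrin}]
H\"older's inequality in time gives \eqref{eq:assume} with $\kappa=1-1/q$.
The condition $\kappa>\frac12+\frac n{2p}$ is exactly $n/p+2/q<1$.
By Theorem~\ref{thm:rate}, $T$ is not the maximal existence time.
The last statement is the case $p=q=s$.
\end{proof}

\section{A blow-up rate at every time}\label{sec:every}

At a single time, the estimates above bound the distortion by a power of
the scalar curvature norm.

\begin{proposition}\label{prop:polynomial}
For $n<p<\infty$ there is $b'=b'(n,p)$ such that $K\le CN^{b'}$ on $[0,T)$.
\end{proposition}

\begin{proof}
Take $\nu=(n+p)/2$ and put $\sigma=\nu/(\nu-1)>1$. By \eqref{eq:sobolev} and
\eqref{eq:slowI},
$$
I_{m\sigma}\le(C_m\Lambda I_m)^\sigma\qquad(m>0).
$$
Lemma~\ref{lem:density} gives $I_a\le C$. Finitely many iterations and
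H\"older's inequality therefore bound each $I_m$ by a constant times a power
of $N$. The power depends only on $n,p,m$.

By \eqref{eq:slowJ}, the set $\{u\le2C_m\Lambda\}$ carries at least half of
$J_m$. The inequalities $v\le u^{n-1}e^F$ and $e^{-F}\le u^n$ give
$ve^{-mF}\le u^{nm-1}$. Since $\varphi$ is bounded, we obtain
$J_m\le C_m\Lambda^{nm^2}$. Now apply \eqref{eq:K} with $m=2n(b+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
It suffices to treat $p<\infty$. By \eqref{eq:life} and
Proposition~\ref{prop:polynomial},
$$
T-t\ge cN(t)^{-1/\theta},\qquad\frac1\theta=bb'+\frac{2p}{p-n},
$$
for all $t<T$. Thus $1+\|R(t)\|_p\ge c(T-t)^{-\theta}$.
\end{proof}

\appendix
\section{Local estimates and the uniform lifetime}\label{app:local}

All constants in this appendix depend only on $n$. In holomorphic
coordinates, put $h=(g_{i\bar j}-\delta_{ij})$ and
$\Delta_0=\sum_k\partial_k\partial_{\bar k}$. For $|h|\le1/2$,
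$$
R=-\Delta_0\sum_kh_{k\bar k}+\mathcal N,\qquad
\mathcal N=A_1(h)D^2h+A_2(h)(Dh,Dh),
$$
where $A_1,A_2$ are smooth and $A_1(0)=0$. The K\"ahler condition gives
$\partial_i\partial_{\bar j}\sum_kh_{k\bar k}=\Delta_0h_{i\bar j}$.
The flow therefore implies
\begin{equation}\label{eq:local}
(\partial_t+\Delta_0^2)h_{i\bar j}=\partial_i\partial_{\bar j}\mathcal N.
\end{equation}

\subsection{An interior estimate}

For $X=(x,t)$ write $Q_r(X)=\overline{B_r(x)}\times[t-r^4,t]$.

\begin{lemma}\label{lem:interior}
There are $\varepsilon_0,C>0$ such that every smooth solution of
\eqref{eq:local} on $Q_r(X)$ with $|h|\le\varepsilon\le\varepsilon_0$
satisfies $r|Dh(X)|+r^2|D^2h(X)|\le C\varepsilon$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:local} is invariant under parabolic rescaling. For a
cylinder $Q$, let $\|h\|_Q$ be the parabolic $C^{9/2}$ norm of $h$ after $Q$
has been rescaled to unit size. Time derivatives count as four space
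derivatives.

Up to a smooth function of $h$, each term on the right of
\eqref{eq:local} is a product of at least two factors $D^kh$, $k\ge0$, of
total order four. On a unit cylinder we have the interpolation inequality
$$
\|h\|_{C^s}\le C\|h\|_\infty^{1-2s/9}\|h\|_{C^{9/2}}^{2s/9}
\qquad(0\le s\le9/2).
$$
It bounds the parabolic $C^{1/2}$ norm of each such term by
$C\varepsilon\|h\|_{C^{9/2}}$. The interior Schauder estimate for
$\partial_t+\Delta_0^2$ (see~\cite{Sim97}) then gives
\begin{equation}\label{eq:schauder}
\|h\|_{Q_{\rho/2}(Y)}\le C\varepsilon+C\varepsilon\|h\|_{Q_\rho(Y)}
\qquad\text{if }Q_\rho(Y)\subset Q_r(X).
\end{equation}

Let $\mathcal H$ be the supremum of $\|h\|_{Q_\rho(Y)}$ over all cylinders
with $Q_{2\rho}(Y)\subset Q_r(X)$. It is finite because $h$ is smooth.
For such a cylinder and any $Y'\in Q_\rho(Y)$, we have
$Q_\rho(Y')\subset Q_r(X)$. Hence \eqref{eq:schauder} gives
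$\|h\|_{Q_{\rho/4}(Y')}\le C\varepsilon(1+\mathcal H)$. These norms control
$\|h\|_{Q_\rho(Y)}$ up to a dimensional factor, so
$\mathcal H\le C\varepsilon(1+\mathcal H)$. For small $\varepsilon_0$ this
gives $\mathcal H\le C\varepsilon$.
\end{proof}

\subsection{Propagation of the continuity scale}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Replace $g(t)$ by $r^{-2}g(t_0+r^4t)$. We may then assume $r=1$, $t_0=0$ and
$T\le c_0\le1/16$. Define the continuous function
$$
e(t)=\sup_{M\times[0,t]}|g-g(0)|_{g(0)},\qquad e(0)=0.
$$
Fix $t<T$ and suppose that $\varepsilon:=\delta+2e(t)\le\varepsilon_0$.
In each chart $\Phi_x$ we have $|h|\le\varepsilon$ on $B_2\times[0,t]$.
Lemma~\ref{lem:interior}, on cylinders of radius $s^{1/4}$, gives
$$
|\mathcal N(\cdot,s)|\le C\varepsilon^2s^{-1/2}
\quad\text{on }B_{1/2},\qquad0<s\le t.
$$

Choose a cutoff $\chi$ supported in $B_{1/2}$ and equal to one on $B_{1/4}$.
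On $\mathbb C^n\times[0,t]$, set
$$
h'_{i\bar j}(s)=e^{-s\Delta_0^2}\bigl(\chi h_{i\bar j}(0)\bigr)
+\int_0^s\partial_i\partial_{\bar j}e^{-(s-s')\Delta_0^2}
\bigl(\chi\mathcal N(s')\bigr)\dd s'.
$$
The biharmonic heat kernel satisfies
$\|D^ke^{-s\Delta_0^2}\|_{L^\infty\to L^\infty}\le Cs^{-k/4}$, and
$\int_0^s(s-s')^{-1/2}s'^{-1/2}ds'=\pi$. Therefore
$|h'|\le C(\delta+\varepsilon^2)$.

On $B_{1/4}\times[0,t]$, the difference $h-h'$ solves the homogeneous linear
equation, vanishes at time zero, and is bounded by $C\varepsilon$. Extend it
by zero to negative times. The interior estimate for the linear equation
bounds its time derivative at the origin by $C\varepsilon$. Thus
$$
|h(0,s)|\le C(\delta+\varepsilon^2+c_0\varepsilon)\qquad(0\le s\le t).
$$
Since $x$ was arbitrary, we obtain
$$
e(t)\le C_1\bigl(\delta+e(t)^2+c_0e(t)\bigr).
$$

Choose $c_0$ with $C_1c_0\le1/4$. Choose $\delta\le1/2$ with
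$4C_1^2\delta\le1/4$ and $(1+8C_1)\delta\le\varepsilon_0$. Then
$e(t)\le4C_1\delta$ implies $e(t)\le2C_1\delta$. By continuity, the latter
bound holds on $[0,T)$. Lemma~\ref{lem:interior} now bounds the curvature
on $M\times[T/2,T)$. The flow extends past $T$ by the theorem of Chen and
He~\cite{CH08}, which requires only a bound for the Ricci curvature.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BB17} R.~J. Berman and B.~Berndtsson, \emph{Convexity of the K-energy
on the space of K\"ahler metrics and uniqueness of extremal metrics},
J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem{Cal82} E.~Calabi, \emph{Extremal K\"ahler metrics}, in Seminar on
Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982, 259--290.

\bibitem{CMS} H.~Chen, L.~Ma and L.~Sheng, \emph{Continuation and convergence
for the higher dimensional conformal Chern--Calabi flow}, arXiv preprint,
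October 2026.

\bibitem{CMS2} H.~Chen, L.~Ma and L.~Sheng, \emph{Chern scalar curvature and
finite-time singularities of the conformal Chern--Calabi flow},
arXiv:2611.01623.

\bibitem{Chen00} X.~X. Chen, \emph{The space of K\"ahler metrics},
J. Differential Geom. 56 (2000), 189--234.

\bibitem{CC21} X.~X. Chen and J.~Cheng, \emph{On the constant scalar curvature
K\"ahler metrics, I and II}, J. Amer. Math. Soc. 34 (2021), 909--936 and
937--1009.

\bibitem{CH08} X.~X. Chen and W.~He, \emph{On the Calabi flow},
Amer. J. Math. 130 (2008), 539--570.

\bibitem{CLP16} X.~X. Chen, L.~Li and M.~P\u aun, \emph{Approximation of weak
geodesics and subharmonicity of Mabuchi energy},
Ann. Fac. Sci. Toulouse Math. 25 (2016), 935--957.

\bibitem{Dar15} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes},
Adv. Math. 285 (2015), 182--219.

\bibitem{GT25} V.~Guedj and T.~D. T\^o, \emph{K\"ahler families of Green's
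functions}, J. \'Ec. polytech. Math. 12 (2025).

\bibitem{GPSS} B.~Guo, D.~H. Phong, J.~Song and J.~Sturm, \emph{Sobolev
inequalities on K\"ahler spaces}, arXiv:2311.00221.

\bibitem{HZ21} W.~He and Y.~Zeng, \emph{The Calabi flow with rough initial
data}, Int. Math. Res. Not. IMRN (2021).

\bibitem{KL12} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial
data}, Asian J. Math. 16 (2012), 209--235.

\bibitem{Kol98} S.~Ko\l odziej, \emph{The complex Monge--Amp\`ere equation},
Acta Math. 180 (1998), 69--117.

\bibitem{LeB91} C.~LeBrun, \emph{Complete Ricci-flat K\"ahler metrics on
$\mathbb C^n$ need not be flat}, Proc. Sympos. Pure Math. 52, Part 2 (1991),
297--304.

\bibitem{LWZ18} H.~Li, B.~Wang and K.~Zheng, \emph{Regularity scales and
convergence of the Calabi flow}, arXiv:1501.01851.

\bibitem{LWZ26} H.~Li, B.~Wang and K.~Zheng, \emph{Long-time existence of the
Calabi flow on K\"ahler surfaces with bounded Sobolev constants},
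arXiv:2610.05217.

\bibitem{LZ25} H.~Li and L.~Zhang, \emph{Calabi flow with bounded $L^p$ scalar
curvature (II)}, arXiv:2510.14302.

\bibitem{LZZ} H.~Li, L.~Zhang and K.~Zheng, \emph{Calabi flow with bounded $L^p$
scalar curvature}, arXiv:2312.05816.

\bibitem{OAI26} OpenAI, \emph{A finite-time singularity of Calabi flow on
projective space}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PSS07} D.~H. Phong, N.~\v Se\v sum and J.~Sturm, \emph{Multiplier ideal
sheaves and the K\"ahler--Ricci flow}, Comm. Anal. Geom. 15 (2007), 613--632.

\bibitem{Ser62} J.~Serrin, \emph{On the interior regularity of weak solutions of
the Navier--Stokes equations}, Arch. Rational Mech. Anal. 9 (1962), 187--195.

\bibitem{Sim97} L.~Simon, \emph{Schauder estimates by scaling},
Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
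manifold and the complex Monge--Amp\`ere equation, I},
Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}

\end{document}
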